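\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=2.65cm,right=2.65cm,top=2.7cm,bottom=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\id}{\mathbf{id}}
\DeclareMathOperator{\Div}{div}

\title[Splitting and merging of stagnation points: a short proof]{A Short Proof that Stagnation Points of 2D Navier--Stokes Flows Split and Merge along Prescribed Curves}
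\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Benaroya, Enciso and Peralta-Salas: after an arbitrarily small deformation, any finite pattern of mergings and splittings is traced by stagnation points of a solution to the Navier--Stokes equations on $\R^2$. The proof starts from an explicit approximate solution of the heat equation and does not use the Cauchy--Kovalevskaya theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S.intro}

An unforced incompressible fluid of unit viscosity on the plane obeys the Navier--Stokes equations
\[
\partial_t\bu+(\bu\cdot\nabla)\bu=-\nabla p+\Delta\bu,\qquad \Div\bu=0 .
\]
The operators $\nabla$ and $\Delta$ act on the space variable $\bx=(x,y)\in\R^2$, and time ranges over $\R_+:=(0,\infty)$.

The zeros of $\bu(\cdot,t)$ are called \emph{stagnation points}, and the evolution can create and destroy them. Particular flows in which they split or merge were described by Li and Sinai~\cite{LS1,LS2} and by Moffatt~\cite{Mo}. Benaroya, Enciso and Peralta-Salas~\cite{BEP} then showed that every finite pattern of splittings and mergings occurs, along essentially arbitrary trajectories. Our aim is to give a simpler proof of their theorem.

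To state it, write $\bu=\nabla^\perp\psi:=(\partial_y\psi,-\partial_x\psi)$. The \emph{stream function} $\psi$ satisfies
\begin{equation}\label{NS}
\partial_t\psi+\Delta^{-1}(\nabla^\perp\psi\cdot\nabla\Delta\psi)=\Delta\psi,\qquad \psi(\cdot,0)=\psi_0 .
\end{equation}
For $\psi_0\in C^\infty_c(\R^2)$ this problem has a unique global solution that is smooth in $t\geq0$ with values in every Sobolev space $H^l(\R^2)$. (See~\cite[Chapter~3]{MB} for the velocity; $\psi$ is recovered from~\eqref{Q} below by Duhamel's formula.) The stagnation points are the \emph{critical points} of $\psi$, by which we always mean the zeros of the spatial gradient $\nabla\psi$. Such a point is a nondegenerate extremum if $\det\nabla^2\psi>0$, a nondegenerate saddle if $\det\nabla^2\psi<0$, and degenerate otherwise. We denote the height function on spacetime by $h(\bx,t):=t$.

\begin{definition*}
A smooth embedding $\Gamma:[0,1]\to\R^2\times\R_+$ is a \emph{merging arc} if $h\circ\Gamma$ is strictly concave and has an interior maximum. It is a \emph{splitting arc} if $h\circ\Gamma$ is strictly convex and has an interior minimum.
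\end{definition*}

\begin{theorem}[{\cite[Theorem 1.1]{BEP}}]\label{T.arcs}
Let $\Gamma_1,\dots,\Gamma_k$ be disjoint merging or splitting arcs, let $r\geq1$ be an integer and let $\varepsilon>0$. There are a datum $\psi_0\in C^\infty_c(\R^2)$ and a diffeomorphism $\Phi$ of $\R^2\times\R_+$, with $\|\Phi-\id\|_{C^r(\R^2\times\R_+)}<\varepsilon$, such that every point of the curves $\widetilde\Gamma_i:=\Phi\circ\Gamma_i$ is an isolated stagnation point of the solution $\psi$ to~\eqref{NS}.

Each $\widetilde\Gamma_i$ is an arc of the same kind as $\Gamma_i$, so $h\circ\widetilde\Gamma_i$ has a unique interior extremum $s_i$. The critical point $\widetilde\Gamma_i(s)$ of $\psi$ is a nondegenerate extremum for $s\in[0,s_i)$, is degenerate for $s=s_i$, and is a nondegenerate saddle for $s\in(s_i,1]$.
\end{theorem}

\begin{remark}\label{R.choices}
On each arc separately, one may decide whether the extrema are maxima or minima, and one may exchange the positions of the extrema and the saddles. The pattern is structurally stable, because $\nabla\psi:\R^2\times\R_+\to\R^2$ vanishes transversally along the curves $\widetilde\Gamma_i$.
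\end{remark}

The only earlier proof that we know of is that of~\cite{BEP}, and we keep its overall plan: realize the curves transversally for the heat equation, and then pass to Navier--Stokes solutions of small amplitude. In~\cite{BEP} the curves are first made analytic. An exact local heat solution is obtained from Cartan's extension theorem and two applications of the Cauchy--Kovalevskaya theorem, with Cauchy data found by analyzing a family of quadratic polynomials in a moving frame. The global approximation theorem of Enciso, Garc\'ia-Ferrero and Peralta-Salas~\cite{EGP} and Thom's isotopy theorem complete the argument.

The proof below invokes none of these results. It rests on three observations.
\begin{itemize}
\item An exact local solution is unnecessary. A smooth function that solves the heat equation to high order on the curves is enough, since its error is negligible on a thin tube. Thus neither the curves nor the data need be analytic.
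\item In suitable coordinates such a function comes from the one-line ansatz~\eqref{ansatz}, and transversality becomes the single inequality~\eqref{ineq}, which is solved by an exponential and a bump function.
\item The global approximation that is needed follows in a few lines from the Hahn--Banach and Paley--Wiener theorems.
\end{itemize}
The use of approximate solutions on shrinking tubes is borrowed from complex analysis, where it appears in the work of H\"ormander and Wermer~\cite{HW}. Runge approximation for the heat equation goes back to Jones~\cite{Jones}, and our Lemma~\ref{L.runge} is a variant of~\cite[Theorem 1.2]{EGP}. Its proof combines the classical duality and unique continuation argument, also used in~\cite{EGP}, with a Fourier transform argument in the spirit of Malgrange~\cite{Mal}.

In Section~\ref{S.main} we deduce Theorem~\ref{T.arcs}, along with the more general theorem on links of~\cite{BEP}, from two propositions. These are proved in Sections~\ref{S.model} and~\ref{S.approx}. Section~\ref{S.torus} is a short complement on the torus.

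\section{Proof of the main theorem: Links of stagnation points}\label{S.main}

By a \emph{link} we mean a smooth compact oriented one-dimensional submanifold $L\subset\R^2\times\R_+$, possibly with endpoints. The critical points of $h|_L$ are its \emph{horizontal points}. The link is in \emph{general position} if these are nondegenerate and none is an endpoint. Removing them then leaves finitely many intervals, which are called \emph{positive} or \emph{negative} according as $h$ increases or decreases along the orientation. We give each positive interval an arbitrary label, ``max'' or ``min''. As in~\cite{BEP}, a tubular neighborhood of a link with endpoints stops at the cross sections through those endpoints.

\begin{theorem}[{\cite[Theorem 2.1]{BEP}}]\label{T.links}
Let $L$ be a labeled link in general position, let $r\geq1$ be an integer and let $\varepsilon>0$. There are a solution $\psi$ to~\eqref{NS} with $\psi_0\in C^\infty_c(\R^2)$, a tubular neighborhood $\Omega$ of $L$, and a diffeomorphism $\Phi$ of $\R^2\times\R_+$ such that:
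\begin{enumerate}
\item $\Phi(\Omega)=\Omega$ and $\|\Phi-\id\|_{C^r(\R^2\times\R_+)}<\varepsilon$. The link $\widetilde L:=\Phi(L)$ is in general position, and its intervals are small deformations of those of $L$, whose labels they inherit.
\item The set of critical points of $\psi$ in $\Omega$ is exactly $\widetilde L$. Each of them is isolated in its time slice, and $\nabla\psi$ vanishes transversally along $\widetilde L$.
\item These critical points are degenerate at the horizontal points of $\widetilde L$ and are nondegenerate saddles on its negative intervals. On its positive intervals they are nondegenerate maxima or minima, as the labels prescribe.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{T.links}}
We may assume that $r\geq2$ and that $L$ has no endpoints. Indeed, close up each arc by a generic path that contains a negative interval, so that the labels extend without conflict. The map $\Phi$ constructed below preserves each cross section of the tube, so at the end one keeps the part of the tube over the original link.

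We first fix coordinates. Choose $\ba\in\R^2$ so that $(\ba,1)$ is nowhere tangent to $L$; this excludes only a null set of vectors. Parametrize $L$, respecting its orientation, as
\[
\gamma(s)=\big(X(s)+T(s)\ba,\;T(s)\big),\qquad s\in S,
\]
where $S$ is a finite union of circles. By the choice of $\ba$, the derivative $X'$ never vanishes, so we can choose the parameter with $|X'|=1$. Let $\bn$ be the rotation of $X'$ by $\pi/2$. Since $\gamma'=(X',0)+T'(\ba,1)$,
\begin{equation}\label{frame}
\det\big(\gamma',(\bn,0),(\ba,1)\big)=1 .
\end{equation}
Hence the formula
\begin{equation}\label{coords}
(\bx,t)=\gamma(s)+\sigma\,(\bn(s),0)+\tau\,(\ba,1)
\end{equation}
defines coordinates $(s,\sigma,\tau)$ near $L$. We put $\bz:=(\sigma,\tau)$, regarded as a column vector, so that $L=\{\bz=0\}$. For small $\rho>0$ we set
\[
\Omega_\rho:=\{|\sigma|<\rho,\ |\tau|<\rho\},\qquad \chi_\rho:=\chi(\bz/\rho),
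\]
where $\chi\in C^\infty_c((-1,1)^2)$ takes values in $[0,1]$ and equals $1$ on $[-\frac12,\frac12]^2$. We extend $\chi_\rho$ by zero outside $\Omega_\rho$. Constants denoted by $C$ never depend on $\rho$.

Let $P:=\partial_t-\Delta$. The first proposition provides a model for the stream function.

\begin{proposition}\label{P.model}
For every integer $N\geq1$ there is $v\in C^\infty_c(\R^2\times\R_+)$ with the following properties in a neighborhood of $L$:
\begin{itemize}
\item[\textbf{(A)}] $\nabla v=A\bz$, where $A$ is a smooth $2\times2$ matrix with $\det A>0$.
\item[\textbf{(B)}] $\Delta v<0$ on the closure of each max interval, and $\Delta v>0$ on the closure of each min interval.
\item[\textbf{(C)}] $Pv=\sigma^Ng$ for a smooth function $g$.
\end{itemize}
\end{proposition}

The second says that, on thin tubes, the model is very close to a multiple of a true solution.

\begin{proposition}\label{P.approx}
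Suppose that $v\in C^\infty_c(\R^2\times\R_+)$ satisfies \textbf{(C)}, and let $0\leq m\leq N$ be an integer. For every small $\rho>0$ there are $\delta>0$ and a solution $\psi$ to~\eqref{NS}, with $\psi_0\in C^\infty_c(\R^2)$, such that
\begin{equation}\label{close}
\|\delta^{-1}\psi-v\|_{C^m(\Omega_\rho)}\leq C\rho^{N-m}.
\end{equation}
\end{proposition}

Apply these propositions with $m:=r+1$ and $N:=2r+2$, and set $\Omega:=\Omega_\rho$. The function $\tilde\psi:=\delta^{-1}\psi$ has the same critical points as $\psi$, with the same types. By \textbf{(A)} and~\eqref{close}, in $\Omega$ we have
\[
\nabla\tilde\psi=A(\bz-\bR),\qquad \bR:=A^{-1}\nabla(v-\tilde\psi),\qquad \|\bR\|_{C^r(\Omega)}\leq C\rho^{r+1}.
\]
Consider the map
\[
\Psi(s,\bz):=(s,\bz-\chi_\rho\bR),
\]
extended as the identity outside $\Omega$. Leibniz's rule gives $\|\chi_\rho\bR\|_{C^r}\leq C\rho$. For small $\rho$, therefore, $\Psi$ is a diffeomorphism that preserves each cross section of $\Omega$, and $\Phi:=\Psi^{-1}$ tends to the identity in $C^r$ as $\rho\to0$. Put $\tilde\gamma:=\Phi\circ\gamma$. The function $h\circ\tilde\gamma$ tends in $C^2$ to the Morse function $T$, so~(1) holds for small $\rho$.

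Since $|\bR|<\rho/2$, each of the equations $\bz=\bR$ and $\bz=\chi_\rho\bR$ forces $\chi_\rho=1$. They are thus equivalent, which means that the critical set of $\psi$ in $\Omega$ is $\Psi^{-1}(L)=\widetilde L$. This set meets each time slice in finitely many points, so these critical points are isolated.

It remains to check transversality and the types. Let $\nabla_3$ be the gradient in $(x,y,t)$, and for a function $w$ put $V_w:=\nabla_3w_x\times\nabla_3w_y$. The time component of $V_w$ is $\det\nabla^2w$. By \textbf{(A)} and~\eqref{frame}, on $L$ we have
\[
V_v=(\det A)\,\nabla_3\sigma\times\nabla_3\tau=(\det A)\,\gamma'.
\]
As $\tilde\psi_x$ and $\tilde\psi_y$ vanish along $\tilde\gamma$, their gradients are orthogonal to $\tilde\gamma'$. Hence $V_{\tilde\psi}\circ\tilde\gamma=\alpha\,\tilde\gamma'$ for some function $\alpha$ on $S$. By~\eqref{close}, $\alpha$ tends uniformly to $(\det A)\circ\gamma$ as $\rho\to0$, so $\alpha>0$ for small $\rho$. This gives transversality and completes~(2). Taking time components, we get
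\[
(\det\nabla^2\tilde\psi)\circ\tilde\gamma=\alpha\,(h\circ\tilde\gamma)'.
\]
So the critical points are nondegenerate extrema on the positive intervals, nondegenerate saddles on the negative ones, and degenerate at the horizontal points. Finally, by \textbf{(B)} and~\eqref{close}, for small $\rho$ the function $\Delta\tilde\psi$ is negative on the max intervals of $\widetilde L$ and positive on the min intervals. This proves~(3). \qed

\subsection{Proof of Theorem~\ref{T.arcs}}
The second derivative of a strictly concave or convex function may vanish, so we begin with a preliminary deformation. Take $\varphi\in C^\infty_c(\R^2\times\R_+)$ with $\varphi(\Gamma_i(s))=-s^2$ on the merging arcs and $\varphi(\Gamma_i(s))=s^2$ on the splitting arcs. For small $\kappa>0$, the map $\Phi_0(\bx,t):=(\bx,t+\kappa\varphi(\bx,t))$ is a diffeomorphism with $\|\Phi_0-\id\|_{C^r}<\varepsilon/2$. The second derivative of $h\circ\Phi_0\circ\Gamma_i$ is negative on $[0,1]$ for a merging arc and positive for a splitting arc, and the first derivative has opposite signs at $0$ and $1$. These conditions are open in $C^2$.

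Let $L$ be the union of the arcs $\Phi_0\circ\Gamma_i$, with the merging arcs oriented by increasing $s$ and the splitting arcs by decreasing $s$. The positive interval of each arc is then the one containing $s=0$. Apply Theorem~\ref{T.links} to $L$, with $\max\{r,2\}$ derivatives and a sufficiently small tolerance, and compose the resulting diffeomorphism with $\Phi_0$. This proves the theorem. The other options in Remark~\ref{R.choices} correspond to other labels and orientations. \qed

\section{Proof of Proposition~\ref{P.model}}\label{S.model}

\subsection{Part I: An explicit approximate solution}
Let $\beta$ and $c$ be smooth functions on $S$, to be chosen later, such that
\begin{equation}\label{period}
\oint\beta\,T'\,ds=0\quad\text{on each circle of }S .
\end{equation}
Then $\beta T'$ has a primitive $B$ on $S$, and near $L$ we define
\begin{equation}\label{ansatz}
v_0:=B(s)+\big(\beta(s)+c(s)\sigma\big)\tau .
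\end{equation}

By~\eqref{coords}, $t=T(s)+\tau$ and $\bx-t\ba=X(s)+\sigma\bn(s)$. At a fixed time we thus have $d\bx=(X'+\sigma\bn')\,ds+\bn\,d\sigma$ and $d\tau=-T'\,ds$. Consequently
\begin{equation}\label{grads}
\nabla\sigma=\bn\ \text{ near }L,\qquad \nabla s=X'\ \text{ and }\ \nabla\tau=-T'X'\ \text{ on }L .
\end{equation}
In particular $|\nabla\sigma|=1$. So for any smooth $g$ and any $j\geq0$, the function $P(\sigma^{j+2}g)$ equals $-(j+1)(j+2)\sigma^jg$ plus a smooth multiple of $\sigma^{j+1}$. Starting from $g_0:=Pv_0$, we can therefore define smooth functions $v_j$ and $g_j$ with $Pv_j=\sigma^jg_j$ by the usual recursion for formal solutions,
\[
v_{j+1}:=v_j+\frac{\sigma^{j+2}g_j}{(j+1)(j+2)} .
\]
Let $v$ be $v_N$ multiplied by a cutoff function that equals $1$ near $L$. Then \textbf{(C)} holds.

Near $L$ we have $v=v_0+\frac12q\sigma^2$ for some smooth $q$. Since $\nabla B+\beta\nabla\tau=0$, formula~\eqref{grads} gives
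\begin{equation}\label{gradv}
\nabla v=(-cT'\sigma+\beta'\tau)\,X'+(q\sigma+c\tau)\,\bn+O(|\bz|^2).
\end{equation}
By Taylor's formula, $\nabla v=A\bz$ with $A$ smooth. As $(X',\bn)$ is a positive orthonormal basis, $\det A=-c^2T'-\beta'q$ on $L$.

The heat equation determines $q$ on $L$. There $\nabla v=0$, so $\partial_tv=(\partial_t+\ba\cdot\nabla)v=\partial_\tau v=\beta$. On the other hand, taking the divergence of~\eqref{gradv} and using~\eqref{grads}, we find $\Delta v=q-\beta'T'$ on $L$. Since $Pv=0$ on $L$, it follows that $q=\beta+\beta'T'$ there. Hence
\[
\Delta v=\beta,\qquad \det A=-\beta\beta'-T'\big((\beta')^2+c^2\big)\qquad\text{on }L .
\]

\subsection{Part II: Choice of $\beta$ and $c$}
To obtain \textbf{(A)} and \textbf{(B)}, it now suffices to satisfy~\eqref{period} and
\begin{equation}\label{ineq}
-\beta\beta'-T'(\beta')^2-T'c^2>0\quad\text{on }S,
\end{equation}
with $\beta<0$ on the closed max intervals and $\beta>0$ on the closed min intervals.

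The set $\{T'\geq0\}$ is the disjoint union of the closed positive intervals, and on each of them we regard $s$ as a real variable. Fix $0<\lambda<1/\max T'$. Put $\beta:=-e^{-\lambda s}$ on the closed max intervals and $\beta:=e^{-\lambda s}$ on the closed min intervals. Then
\[
D:=-\beta\beta'-T'(\beta')^2=\lambda(1-\lambda T')\beta^2>0\quad\text{on }\{T'\geq0\}.
\]
Extend $\beta$ smoothly to $S$. On each circle, add to $\beta$ the multiple of a nonnegative bump function, supported in a negative interval, that makes~\eqref{period} hold.

The compact set $\{D\leq0\}$ is contained in the open set $\{T'<0\}$. Take $c$ supported in the latter and sufficiently large on the former. Then $D-T'c^2>0$ everywhere, which is~\eqref{ineq}. \qed

\begin{remark}
The function $\beta=\partial_tv|_L$ and the requirement $\beta\beta'<0$ at the horizontal points already appear in~\cite{BEP}. Condition~\eqref{period} cannot be dropped on a closed curve, because $(v\circ\gamma)'=\beta T'$ whenever $\nabla v$ vanishes on $L$. It is not mentioned in~\cite{BEP}, although Lemma~3.2 of that paper needs a hypothesis of this kind; the same adjustment of $\beta$ supplies it.
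\end{remark}

\section{Proof of Proposition~\ref{P.approx}}\label{S.approx}

Let $G(\bx,t):=(4\pi t)^{-1}e^{-|\bx|^2/4t}$ for $t>0$, and $G:=0$ for $t\leq0$. For $F\in C^\infty_c(\R^2\times\R_+)$, the spacetime convolution $\cG F:=G*F$ satisfies $P\cG F=F=\cG PF$. Convolution commutes with all derivatives, and $G(\cdot,t)$ has integral $1$ for $t>0$. Hence, for every $t_*>0$,
\begin{equation}\label{duhamel}
\|\cG F\|_{C^m(\R^2\times(0,t_*))}\leq t_*\|F\|_{C^m}.
\end{equation}

We use two textbook facts. First, local solutions of the heat equation are real analytic in space, and uniform convergence of such solutions on an open set implies locally uniform convergence of all their derivatives~\cite[Section 2.3.3]{Evans}. Second, by the Paley--Wiener--Schwartz theorem~\cite[Theorem 7.3.1]{Hor}, an entire function on $\mathbb{C}^2$ bounded by a multiple of $e^{M|\operatorname{Im}\xi|}$ is the Fourier transform of a distribution supported in the closed disk of radius $M$ about the origin.

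\begin{lemma}\label{L.runge}
Let $K\subset\R^2\times\R_+$ be a compact set whose slices $K_t:=\{\bx:(\bx,t)\in K\}$ all have connected complement. If $F\in C^\infty_c(\R^2\times\R_+)$ vanishes on $K$, then $\cG F$ is a uniform limit on $K$ of functions $e^{t\Delta}f$ with $f\in C^\infty_c(\R^2)$.
\end{lemma}

\begin{proof}
Let $\mu$ be a finite signed measure on $K$ that annihilates all the functions $e^{t\Delta}f$. By the Hahn--Banach theorem, it suffices to prove that $\int\cG F\,d\mu=0$. Set
\[
W(\by,t'):=\int G(\bx-\by,t-t')\,d\mu(\bx,t),
\]
so that $\|W(\cdot,t')\|_{L^1}\leq\|\mu\|$ for every $t'$. Fubini's theorem gives $\int\cG F\,d\mu=\iint FW\,d\by\,dt'$. It is therefore enough to show that $W=0$ outside $K$.

The hypothesis on $\mu$ says that $W(\cdot,0)=0$. Its Fourier transform $\int e^{-i\xi\cdot\bx-t\,\xi\cdot\xi}\,d\mu$ is an entire function of $\xi$, where $\xi\cdot\xi:=\xi_1^2+\xi_2^2$, and so it vanishes on all of $\mathbb{C}^2$. For any $t'$, the Fourier transform of $W(\cdot,t')$ is then an entire function with two expressions:
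\[
\widehat W(\xi,t')=\int_{\{t>t'\}}e^{-i\xi\cdot\bx-(t-t')\,\xi\cdot\xi}\,d\mu=-\int_{\{t\leq t'\}}e^{-i\xi\cdot\bx-(t-t')\,\xi\cdot\xi}\,d\mu .
\]
Use the first when $\operatorname{Re}(\xi\cdot\xi)\geq0$ and the second otherwise. In both cases
\[
|\widehat W(\xi,t')|\leq\|\mu\|\,e^{M|\operatorname{Im}\xi|},\qquad M:=\max_K|\bx| .
\]
Thus $W(\by,t')=0$ for $|\by|>M$. Outside $K$, the function $W$ is a smooth solution of the backward heat equation. So $W(\cdot,t')$ is real analytic on the connected set $\R^2\setminus K_{t'}$, and it must vanish there.
\end{proof}

The passage to the nonlinear equation is the standard small-amplitude argument, as in~\cite[Section~4]{BEP}.

\begin{lemma}\label{L.small}
Let $f\in C^\infty_c(\R^2)$, and let $\psi^\delta$ be the solution to~\eqref{NS} with datum $\delta f$. As $\delta\to0$, $\delta^{-1}\psi^\delta$ tends to $e^{t\Delta}f$ in $C^m(\R^2\times(0,t_*))$, for all $m$ and $t_*$.
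\end{lemma}

\begin{proof}
Equation~\eqref{NS} can be written as
\begin{equation}\label{Q}
P\psi=Q(\psi):=-\Delta^{-1}\nabla^\perp\cdot\Div(\nabla^\perp\psi\otimes\nabla^\perp\psi).
\end{equation}
The operator $\Delta^{-1}\nabla^\perp\cdot\Div$ is a bounded Fourier multiplier, and $H^l$ is an algebra for $l\geq2$. Hence $\|Q(\psi)\|_{H^l}\leq C_l\|\nabla\psi\|_{H^l}^2$, and
\[
\frac12\frac{d}{dt}\|\psi\|_{H^l}^2\leq-\big(1-C_l\|\psi\|_{H^l}\big)\|\nabla\psi\|_{H^l}^2 .
\]
It follows that $\|\psi^\delta(\cdot,t)\|_{H^l}\leq\delta\|f\|_{H^l}$ for all $t$, as soon as $C_l\delta\|f\|_{H^l}<1$. Differentiating~\eqref{Q} repeatedly, we see that each time derivative of $\psi^\delta$ is also $O(\delta)$ in every $H^l$. So $Q(\psi^\delta)$ and its time derivatives are $O(\delta^2)$ in every $H^l$.

The difference $E:=\psi^\delta-\delta e^{t\Delta}f$ solves $\partial_tE=\Delta E+Q(\psi^\delta)$ with zero datum. By Duhamel's formula it is $O(\delta^2)$ in every $H^l$ for $t\leq t_*$, and by the equation so are its time derivatives. The Sobolev embedding finishes the proof.
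\end{proof}

We can now prove the proposition. Fix $t_*>\max T+1$ and put $F:=(1-\chi_{4\rho})Pv$. Then $v-\cG F=\cG(\chi_{4\rho}Pv)$. By \textbf{(C)}, \eqref{duhamel} and Leibniz's rule,
\begin{equation}\label{e1}
\|v-\cG F\|_{C^m(\Omega_\rho)}\leq t_*\|\chi_{4\rho}\,\sigma^Ng\|_{C^m}\leq C\rho^{N-m}.
\end{equation}

The function $F$ vanishes on $K:=\overline{\Omega_{2\rho}}$. The coordinates $(s,\sigma)$ identify the slice $K_t$ with
\[
\{s\in S:|T(s)-t|\leq2\rho\}\times[-2\rho,2\rho].
\]
The function $T$ has finitely many critical points. So once $4\rho$ is smaller than the oscillation of $T$ on each circle, the first factor is a finite disjoint union of closed arcs and points. Thus $K_t$ is a finite disjoint union of closed topological disks and arcs, and such a set does not separate the plane.

Lemma~\ref{L.runge} therefore applies. Since $\cG F$ solves the heat equation in $\Omega_{2\rho}$, uniform convergence on $K$ implies convergence in $C^m(\overline{\Omega_\rho})$. With $\rho$ fixed, we can thus choose first $f\in C^\infty_c(\R^2)$ and then, by Lemma~\ref{L.small}, $\delta>0$ so that
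\begin{equation}\label{e2}
\|\cG F-e^{t\Delta}f\|_{C^m(\Omega_\rho)}<\rho^N,\qquad \|e^{t\Delta}f-\delta^{-1}\psi^\delta\|_{C^m(\Omega_\rho)}<\rho^N .
\end{equation}
Together with~\eqref{e1}, this gives~\eqref{close} for $\psi:=\psi^\delta$. \qed

\section{The case of the torus}\label{S.torus}

The proofs of Theorems~\ref{T.arcs} and~\ref{T.links} are complete. As in~\cite{EGP,BEP}, the construction can be transplanted to small scales of $\T^2:=(\R/2\pi\mathbb{Z})^2$. Define $\Lambda_\eta:\R^2\times\R_+\to\T^2\times\R_+$ by $\Lambda_\eta(\bx,t):=(\sqrt\eta\,\bx,\eta t)$.

\begin{theorem}\label{T.torus}
Let $L$, $r$ and $\varepsilon$ be as in Theorem~\ref{T.links}. For every small enough $\eta>0$ there is a smooth solution $\psi$ to~\eqref{NS} on $\T^2$ such that conclusions (1)--(3) of that theorem hold with $\psi\circ\Lambda_\eta$ in place of $\psi$. In particular, the critical set of $\psi$ in $\Lambda_\eta(\Omega)$ is $\Lambda_\eta(\Phi(L))$, and its points have the prescribed types.
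\end{theorem}

Here the deformation is measured before rescaling. In~\cite[Theorem 5.1]{BEP} it is measured afterwards, and we make no claim about that norm.

\begin{proof}
Fix $\rho$ small, take $f$ as in~\eqref{e2}, and put $u:=e^{t\Delta}f$. The function
\[
u_\eta(\bx,t):=\sum_{\mathbf{j}\in\mathbb{Z}^2}u\Big(\frac{\bx+2\pi\mathbf{j}}{\sqrt\eta},\frac t\eta\Big)
\]
solves the heat equation on $\T^2$ with a smooth datum. By the Gaussian decay of $u$ and its derivatives, $u_\eta\circ\Lambda_\eta\to u$ in $C^m(\Omega_\rho)$ as $\eta\to0$. Lemma~\ref{L.small} holds on $\T^2$ with the same proof, and we apply it to the datum $u_\eta(\cdot,0)$. For each small $\eta$, this yields~\eqref{close} with $\psi\circ\Lambda_\eta$ in place of $\psi$. That estimate is the only property of $\psi$ used in the proof of (1)--(3).
\end{proof}

\end{document}
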